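\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathds{1}}

\begin{document}
\title[A Short Proof of the Ergodic Theorem]{A Short Proof of the Ergodic Theorem for Random Walks on Finite Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walks, finite quantum groups, ergodicity, group-like projections}
\subjclass[2020]{46L53 (60J05, 20G42)}

\begin{abstract}
A random walk on a finite group converges to the uniform distribution unless it is trapped in a proper subgroup, or cycles through the cosets of a proper normal subgroup. McCarthy proved the analogue for finite quantum groups, where the two obstructions are proper quasi-subgroups and their cyclic cosets. A short proof of this theorem is given, in which both obstructions appear at once, as eigenprojections of a single matrix coefficient. Neither Perron--Frobenius theory nor the theory of idempotent states is needed.
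\end{abstract}

\maketitle

\section*{Introduction}
Shuffle a deck of cards again and again, drawing each shuffle independently from a fixed probability $\nu$ on $S_{52}$. The deck becomes mixed exactly when the convolution powers $\nu^{\star k}$ tend to the uniform distribution. The same question can be asked of a probability on any finite group $G$, and when the answer is yes the random walk is called \emph{ergodic}. The following criterion is classical; for compact groups see Kawada and It\^o \cite{KI} and Stromberg \cite{Str}.

\begin{theorem}(Classical Ergodic Theorem)
The random walk driven by a probability $\nu$ on a finite group fails to be ergodic precisely when the support of $\nu$ lies in a proper subgroup, or in a coset of a proper normal subgroup $\bullet$
\end{theorem}

On a finite quantum group a random walk is driven by a state on the algebra of functions \cite{FG}. An example of Pal \cite{Pal} shows that quantum subgroups are too few to account for every failure of ergodicity. McCarthy \cite{Mc} found the correct statement, Theorem \ref{Erg} below, by replacing subgroups with the \emph{quasi-subgroups} given by group-like projections.

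\bigskip

The proof in \cite{Mc} treats irreducibility and periodicity in turn. It draws on the Perron--Frobenius theory of positive maps, due to Evans and H{\o}egh-Krohn \cite{EHK} and Fagnola and Pellicer \cite{FP}, to compare two notions of irreducibility and to obtain a cyclic partition of unity. To recognise the relevant projections as group-like, it identifies them with supports of Ces\`aro limits of convolution powers, and then applies the description of idempotent states by Franz and Skalski \cite{FS}.

\bigskip

None of these steps is required here. A walk that is not ergodic has expectation $\lambda$, of modulus one, on a diagonal coefficient $a\neq\one$ of a unitary representation. The projections $q_z$ onto the eigenspaces of $a$, for $|z|=1$, satisfy
$$\Delta(q_{zw})(\one\otimes q_w)=q_z\otimes q_w=(q_z\otimes\one)\Delta(q_{zw}).$$
The first equality makes $q_1$ group-like, and the second makes the walk rotate the $q_z$ by $\lambda$. The two obstructions are the cases $\lambda=1$ and $\lambda\neq1$. The only result about quantum groups taken on trust is the existence of a faithful Haar state.

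\bigskip

The strategy is that of the familiar Fourier-analytic proof of the classical theorem, in which $q_1$ is the indicator function of the stabiliser of a vector. Fourier matrices were used to test convergence on Sekine quantum groups by Zhang \cite{Zhang} and Baraquin \cite{Bar}. The equality case of the Cauchy--Schwarz inequality was exploited for dual groups by Freslon \cite{Fre}, and for fixed points of convolution operators by Neufang, Salmi, Skalski and Spronk \cite{NSSS}. Stabilisers of vectors in representations of quantum groups were considered by Sain \cite{Sain}. Closest to the construction below are the stabiliser quasi-subgroups of McCarthy (Section 3, \cite{Mc2}), where the diagonal entries of a magic unitary are themselves group-like projections. The non-zero $q_z$ are shifts of $q_1$ in the sense of Kasprzak \cite{Kas}, and the possible relevance of shifts was raised in \cite{Mc}. What the current work adds is the displayed identity for an arbitrary unitary representation, and the observation that the whole theorem follows from it.

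\bigskip

Section 1 fixes the definitions. Section 2 extracts the coefficient $a$ from the stochastic operator, and Section 3 proves the displayed identity. Section 4 deduces the Ergodic Theorem, and then recovers, as corollaries, the irreducibility criterion and the cyclic partition of unity from which the original proof was built.

\section{Preliminaries}

\subsection{Finite Quantum Groups}
A \emph{finite quantum group} $\G$ is given by a finite-dimensional $\mathrm{C}^*$-Hopf algebra $F(\G)$. Write $\one$ for its unit, $I$ for the identity map, $\varepsilon$ for the counit, and $\Delta$ for the comultiplication, which is a coassociative unital $*$-homomorphism. There is a faithful state $h$ on $F(\G)$, the \emph{Haar state}, such that \cite{VD}:
\begin{equation}\label{haar}
(h\otimes I)\Delta(f)=h(f)\one=(I\otimes h)\Delta(f)\qquad(f\in F(\G)).
\end{equation}
A \emph{unitary representation} of $\G$ is a unitary $u=(u_{ij})\in M_n(F(\G))$ with
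\begin{equation}\label{rep}
\Delta(u_{ij})=\sum_{k=1}^n u_{ik}\otimes u_{kj}.
\end{equation}

\subsection{States and Random Walks}
Let $M_p(\G)$ be the set of states on $F(\G)$. If $\nu\in M_p(\G)$ and $p$ is a projection with $\nu(p)=1$, then the Cauchy--Schwarz inequality, applied with $\one-p$, gives
\begin{equation}\label{absorb}
\nu(pf)=\nu(f)=\nu(fp)\qquad(f\in F(\G)).
\end{equation}
States are convolved by $\mu\star\nu=(\mu\otimes\nu)\Delta$. The random walk given by $\nu\in M_p(\G)$ is \emph{ergodic} if $\nu^{\star k}\to h$. Its \emph{stochastic operator} is the unital map $T_\nu=(\nu\otimes I)\Delta$. From the definitions, $\mu\circ T_\nu=\nu\star\mu$ for every state $\mu$, and so
$$h\circ T_\nu=h,\qquad \varepsilon\circ T_\nu^k=\nu^{\star k},\qquad \nu\circ T_\nu^k=\nu^{\star(k+1)}.$$

\subsection{Quasi-Subgroups and Cyclic Cosets}
A projection $p\in F(\G)$ is \emph{group-like} \cite{LVD} if $p\neq0$ and
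$$\Delta(p)(\one\otimes p)=p\otimes p.$$
The two obstructions are defined exactly as in \cite{Mc}.

\begin{definition}\label{obs}
A state $\nu\in M_p(\G)$ is
\begin{enumerate}
\item[i.] \emph{supported on a proper quasi-subgroup} if $\nu(p)=1$ for some group-like projection $p\neq\one$;
\item[ii.] \emph{supported on a cyclic coset of a proper quasi-subgroup} if there are a group-like projection $p_0$, a projection $p_1$, and an integer $d>1$, with $p_0p_1=0$ (so that $p_0+p_1\leq\one$) and
$$\nu(p_1)=1,\qquad T_\nu(p_1)=p_0,\qquad T_\nu^d(p_1)=p_1.$$
\end{enumerate}
\end{definition}

\section{Stochastic Operators}
The following standard fact could be read off from Peter--Weyl theory, but a direct proof is just as quick.

\begin{proposition}\label{coeff}
If the random walk given by $\nu\in M_p(\G)$ is not ergodic, then there is a unitary representation $u$ with $h(u_{11})=0$ and $|\nu(u_{11})|=1$.
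\end{proposition}
\begin{proof}
As $\nu^{\star k}(f)-h(f)=\varepsilon\big(T_\nu^k(f-h(f)\one)\big)$, the powers of $T_\nu$ do not tend to zero on the invariant subspace $\ker h$. Hence $T_\nu(x_1)=\lambda x_1$ for some non-zero $x_1\in\ker h$ and some $|\lambda|\geq1$. Normalise $x_1$, and extend it to a basis $x_1,\dots,x_n$ of $F(\G)$ that is orthonormal for the inner product $(f,g)\mapsto h(fg^*)$. Define $u_{ij}\in F(\G)$ by
$$\Delta(x_i)=\sum_{j}u_{ij}\otimes x_j.$$
Coassociativity gives (\ref{rep}), and (\ref{haar}) gives
$$\sum_k u_{ik}u_{jk}^*=(I\otimes h)\Delta(x_ix_j^*)=\delta_{i,j}\one.$$
Thus $uu^*$ is the identity, and by finite dimensionality $u$ is unitary. Apply $h\otimes I$ and $\nu\otimes I$ to $\Delta(x_1)$, and compare coefficients of $x_1$, to find $h(u_{11})=0$ and $\nu(u_{11})=\lambda$. Finally $|\lambda|\leq\|u_{11}\|\leq1$.
\end{proof}

\section{Eigenprojections}\label{eigen}
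Let $u$ be a unitary representation and put $a:=u_{11}$, so that $\|a\|\leq1$. Realise $F(\G)$ as a unital $*$-algebra of operators on a finite-dimensional Hilbert space. For $z$ in the unit circle $\T$, let $q_z$ be the orthogonal projection onto $\ker(a-z\one)$. Classically $a(s)=\langle\xi,\rho(s)\xi\rangle$, for a unitary representation $\rho$ and a unit vector $\xi$, and $q_z$ is the indicator function of $\{s:\rho(s)\xi=z\xi\}$.

\bigskip

Von Neumann's mean ergodic theorem (Section 1.1, \cite{Kre}) says that the averages of the powers of a Hilbert space contraction converge strongly to the orthogonal projection onto its fixed vectors. For the contraction $\bar za$ this reads:
\begin{equation}\label{mean}
q_z=\lim_{N\to\infty}\frac1N\sum_{m=1}^N(\bar za)^m.
\end{equation}
In particular $q_z\in F(\G)$, and $q_za=aq_z=zq_z$.

\begin{proposition}\label{key}
Let $z,w\in\T$ and $\nu\in M_p(\G)$.
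\begin{enumerate}
\item[i.] If $z\neq w$, then $q_zq_w=0$.
\item[ii.] If $\nu(a)=z$, then $\nu(q_z)=1$.
\item[iii.] $\Delta(q_{zw})(\one\otimes q_w)=q_z\otimes q_w=(q_z\otimes\one)\Delta(q_{zw})$.
\end{enumerate}
\end{proposition}
\begin{proof}
i. Both $zq_zq_w$ and $wq_zq_w$ are equal to $q_zaq_w$.

\medskip

ii. Here $\nu\big((a-z\one)^*(a-z\one)\big)=\nu(a^*a)-1\leq0$, so by Cauchy--Schwarz $\nu(fa)=z\nu(f)$ for all $f\in F(\G)$. Hence $\nu(a^m)=z^m$, and (\ref{mean}) gives $\nu(q_z)=1$.

\medskip

iii. As $u$ is unitary,
$$\sum_k(u_{k1}q_w)^*(u_{k1}q_w)=q_w,\qquad \sum_k(q_zu_{1k})(q_zu_{1k})^*=q_z.$$
In each sum the term $k=1$ is already equal to the total. Therefore $u_{k1}q_w=0$ and $q_zu_{1k}=0$ for $k>1$, and $\Delta(a)=\sum_ku_{1k}\otimes u_{k1}$ satisfies
$$\Delta(a)(\one\otimes q_w)=wa\otimes q_w,\qquad (q_z\otimes\one)\Delta(a)=q_z\otimes za.$$
As $\Delta$ is multiplicative, induction on $m$ gives
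$$\Delta(a^m)(\one\otimes q_w)=(wa)^m\otimes q_w,\qquad (q_z\otimes\one)\Delta(a^m)=q_z\otimes(za)^m.$$
Multiply by $(\bar z\bar w)^m$, average over $m$, and use (\ref{mean}).
\end{proof}

\section{Ergodicity}
\subsection{Ergodic Theorem}

\begin{theorem}(McCarthy's Ergodic Theorem, \cite{Mc})\label{Erg}
Let $\G$ be a finite quantum group and $\nu\in M_p(\G)$. The random walk given by $\nu$ is ergodic if and only if $\nu$ is supported neither on a proper quasi-subgroup, nor on a cyclic coset of a proper quasi-subgroup.
\end{theorem}
\begin{proof}
Suppose that $\nu(p)=1$ for a group-like projection $p\neq\one$. By (\ref{absorb}),
$$\nu^{\star(k+1)}(p)=(\nu^{\star k}\otimes\nu)\big(\Delta(p)(\one\otimes p)\big)=\nu^{\star k}(p),$$
so that $\nu^{\star k}(p)=1$ for all $k\geq1$. Suppose instead that $p_0$, $p_1$, $d$ are as in Definition \ref{obs} ii. Then $p_1\neq\one$, because $p_0\neq0$, and for all $k\geq1$
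$$\nu^{\star(dk+1)}(p_1)=\nu(T_\nu^{dk}(p_1))=\nu(p_1)=1.$$
The Haar state is faithful, so it is less than one on every projection other than $\one$. In neither case, therefore, is the walk ergodic.

\bigskip

Conversely, suppose that the walk is not ergodic. Take $u$ from Proposition \ref{coeff}, let $a$ and $q_z$ be as in Section \ref{eigen}, and put $\lambda:=\nu(a)\in\T$. By Proposition \ref{key} ii., $\nu(q_\lambda)=1$. By (\ref{absorb}) and Proposition \ref{key} iii., for all $w\in\T$,
\begin{equation}\label{rotate}
T_\nu(q_{\lambda w})=(\nu\otimes I)\big((q_\lambda\otimes\one)\Delta(q_{\lambda w})\big)=\nu(q_\lambda)q_w=q_w.
\end{equation}
In particular $\varepsilon(q_1)=\varepsilon(T_\nu(q_\lambda))=\nu(q_\lambda)=1$, so $q_1\neq0$. Proposition \ref{key} iii., with $z=w=1$, now says that $q_1$ is group-like. Also $q_1\neq\one$, for otherwise $a=\one$, whereas $h(a)=0$.

\bigskip

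If $\lambda=1$, then $\nu$ is supported on the proper quasi-subgroup given by $q_1$.

\bigskip

Let $\lambda\neq1$. By (\ref{rotate}), $T_\nu^k(q_{\lambda^k})=q_1\neq0$, so every power $\lambda^k$ is an eigenvalue of $a$. There are finitely many eigenvalues, and so $\lambda$ has finite order $d>1$. Put $p_0:=q_1$ and $p_1:=q_\lambda$. Then $\nu(p_1)=1$; Proposition \ref{key} i. gives $p_0p_1=0$; and (\ref{rotate}) gives $T_\nu(p_1)=p_0$ and $T_\nu^d(p_1)=p_1$. Thus $\nu$ is supported on a cyclic coset of a proper quasi-subgroup.
\end{proof}

\subsection{Discussion}
The proof is now complete, and irreducibility has played no part in it. The structural results that precede the theorem in \cite{Mc} can instead be drawn from the argument above. As in that work, call the walk \emph{reducible} if some non-zero projection $r$ has $\nu^{\star k}(r)=0$ for all $k\geq1$, and \emph{irreducible} otherwise.

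\begin{corollary}(Section 3, \cite{Mc})\label{irr}
The random walk given by $\nu$ is reducible if and only if $\nu$ is supported on a proper quasi-subgroup.
\end{corollary}
\begin{proof}
If $\nu(p)=1$ for a group-like $p\neq\one$, it was seen above that $r=\one-p$ will do. Conversely, given $r$, put $\mu:=\frac12(\nu+\nu^{\star2})$. Every $\mu^{\star k}$ vanishes at $r$, so the walk given by $\mu$ is not ergodic. The proof of Theorem \ref{Erg}, applied to $\mu$, provides $\lambda\in\T$ and projections $q_z$, with $q_1\neq\one$ group-like and $\mu(q_\lambda)=1$. This forces $\nu(q_\lambda)=\nu^{\star2}(q_\lambda)=1$. Hence (\ref{rotate}) holds for $\nu$ as well, and
\[\nu(q_1)=\nu(T_\nu(q_\lambda))=\nu^{\star2}(q_\lambda)=1.\qedhere\]
\end{proof}

The cyclic partition of unity, which \cite{Mc} obtains from \cite{FP}, is also at hand. The partition constructed here moreover obeys the comultiplication formula put forward as a possible conjecture in Section 4 of \cite{Mc}. Compare the group-like unitaries in Section 2 of \cite{NSSS}.

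\begin{corollary}
If the random walk given by $\nu$ is irreducible but not ergodic, then for some $d>1$ there are pairwise orthogonal projections $\{p_i\}_{i\in\mathbb{Z}_d}$, with sum $\one$, such that $p_0$ is group-like, $\nu(p_1)=1$, and
$$T_\nu(p_i)=p_{i-1},\qquad \Delta(p_i)=\sum_{j\in\mathbb{Z}_d}p_{i-j}\otimes p_j.$$
\end{corollary}
\begin{proof}
Keep the notation of the proof of Theorem \ref{Erg}. By Corollary \ref{irr}, $\lambda\neq1$. Put $p_i:=q_{\lambda^i}$. These projections are pairwise orthogonal, $p_0$ is group-like, $\nu(p_1)=1$, and $T_\nu(p_i)=p_{i-1}$. As $\nu^{\star k}(p_k)=\varepsilon(p_0)=1$, every $\nu^{\star k}$ vanishes at the projection $\one-\sum_ip_i$, which is therefore zero. By Proposition \ref{key} iii., $\Delta(p_i)(\one\otimes p_j)=p_{i-j}\otimes p_j$, and it remains to sum over $j$.
\end{proof}

\end{document}
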